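\documentclass[letterpaper,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\gap}{gap}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\cT}{\mathscr T}
\newcommand{\cN}{\mathscr N}
\newcommand{\Ks}{K_\star}
\newcommand{\Kb}{\overline K}
\newcommand{\gs}{\gamma_\star}
\newcommand{\gi}{\gamma_\infty}

\title{On the Signal-to-Noise Ratio Required by\\
Certainty-Equivalence Data-Driven LQR Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Certainty-equivalence design of a linear quadratic regulator (LQR) from noisy
data is known to succeed once the signal-to-noise ratio (SNR) is large enough.
Here we determine how large it has to be. Let $\kappa$ be the norm of the
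Riccati solution for normalized weights. We show that the controller is
stabilizing whenever $\SNR>4\kappa$, with a relative sub-optimality gap of at
most $\kappa^2/(\SNR-4\kappa)^2$. No data-driven method can guarantee a gap
below $\kappa(\kappa-1)/\SNR^2$, so the leading constant is optimal. We then ask
whether certainty equivalence tolerates as much noise as robust design, up to a
constant factor. The answer is negative, and we identify the loss. In terms of
the optimal $\mathcal H_\infty$ level $\gi$, the worst-case stability threshold
is $(1/\pi+o(1))\,\gi\log\gi$. In terms of the $\mathcal H_\infty$-norm $\gs$ of
the optimal LQR loop, it has exact order $\gs\sqrt{\log\gs}$. The bounds depend
neither on the dimensions nor on any noise statistics.
\end{abstract}

\section{Introduction}

This paper studies the \emph{certainty-equivalence} design of a \emph{linear
quadratic regulator} (LQR) from a finite record of noisy data: a model is fitted
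by least squares and then treated as exact. D\"orfler, Tesi, and De Persis
\cite{DTD} showed that this indirect design coincides with a direct, regularized
one. Their main theorem states that for each $\varepsilon>0$ there is a $\nu>0$
such that a \emph{signal-to-noise ratio} (SNR) above $\nu$ ensures feasibility,
stability, and a relative sub-optimality gap of at most $\varepsilon$. The
threshold $\nu$ is left implicit, and the proof, which builds on \cite{DT},
gives a gap of order $\SNR^{-1}$.

Quantitative results come from perturbation theory, since the model error is at
most $\SNR^{-1}$. An early study of the loss caused by a perturbed model is
\cite{DAG}. Mania, Tu, and Recht \cite{MTR} bounded the gap by the square of the
error. Simchowitz and Foster \cite{SF} gave such a bound in terms of the norm
$\kappa$ of the Riccati solution alone: for errors up to order $\kappa^{-5}$,
the absolute gap is at most $142\kappa^8$ times the squared Frobenius error.
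Rantzer \cite{Ran} obtained stability for errors up to order at best
$\kappa^{-2}$, with a first-order performance estimate. Frequency-domain bounds
on the Riccati solution appeared recently in \cite{NBS}. On the robust side,
Dean \emph{et al.} \cite{Dean} only need the error to be small against the
inverse of a closed-loop $\mathcal H_\infty$-norm, but their gap is linear in
the error. The comparison in \cite[Section 2.1]{MTR} suggests that the quadratic
rate is paid for in robustness. As it compares upper bounds, it does not
determine the price.

In this paper, we first show that the theorem of \cite{DTD} holds with
\[
\nu=\kappa\,\big(4+1/\sqrt\varepsilon\,\big)\,,
\]
whereas every data-driven method needs
$\nu\ge\sqrt{\kappa(\kappa-1)(1+1/\varepsilon)}$. The ratio of these values
tends to one as $\kappa\to\infty$ and $\varepsilon\to0$. In the terms of
\cite{SF}, the exponents $5$ and $8$ become $1$ and $3$, and both are optimal.
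The proof regards the certainty-equivalence gain as an exactly optimal gain of
the \emph{true} plant for a perturbed cost, and it combines this view with an
identity for closed-loop covariances.

Second, we determine the price in robustness. An $\mathcal H_\infty$ design
stabilizes the plant when the SNR exceeds twice the optimal $\mathcal H_\infty$
level $\gi$. For certainty equivalence, an SNR of $(1/\pi+o(1))\gi\log\gi$ is
sufficient and, in the worst case, necessary. When the reference is the
$\mathcal H_\infty$-norm $\gs$ of the optimal LQR loop, the threshold has exact
order $\gs\sqrt{\log\gs}$. All our lower bounds use data from a single
trajectory.

Section~\ref{sec:problem} states the problem, and Section~\ref{sec:inverse}
develops the perturbed-cost view. Section~\ref{sec:analysis} contains the main
results, and Section~\ref{sec:lower} the matching examples. A discussion and
conclusions follow in Sections~\ref{sec:discussion} and~\ref{sec:conclusions}.

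\section{Problem formulation: noisy data \& certainty-equivalence LQR}
\label{sec:problem}

We write $|\cdot|$ for the Euclidean norm and $|x|_S:=|S^{1/2}x|$. The symbol
$\|\cdot\|$ denotes the spectral norm of a matrix or the $\ell_2$-norm of a
sequence, and $\|\cdot\|_F$ is the Frobenius norm. For a matrix function on the
unit circle, $\|\cdot\|_\infty$ is the supremum of the spectral norm, and $*$ is
the pointwise conjugate transpose. Logarithms are natural.

\subsection{Model-based LQR}

The plant is
\begin{equation}\label{eq:plant}
x(k+1)=Ax(k)+Bu(k)+d(k)\,,\qquad
z(k)=\begin{bmatrix}Q^{1/2}x(k)\\R^{1/2}u(k)\end{bmatrix},
\end{equation}
with $x\in\mathbb R^n$, $u\in\mathbb R^m$, $(A,B)$ stabilizable, and
$Q,R\succ0$. For a stabilizing gain $K$, the closed-loop map from $d$ to $z$ is
\[
\cT(K)=C_K(\lambda I-A_K)^{-1},\qquad A_K:=A+BK,\qquad
C_K:=\begin{bmatrix}Q^{1/2}\\R^{1/2}K\end{bmatrix}.
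\]
Its squared $\mathcal H_2$-norm is $\|\cT(K)\|_2^2=\tr S_K$, where
$S_K=A_K^\top S_KA_K+C_K^\top C_K$. The unique minimizer is
$\Ks=-R_S^{-1}B^\top SA$, where $R_S:=R+B^\top SB$ and $S=S_{\Ks}$ is the
positive definite solution of the Riccati equation \cite{AM}. Performance is
measured by
\[
\gap(K):=\frac{\|\cT(K)\|_2^2-\|\cT(\Ks)\|_2^2}{\|\cT(\Ks)\|_2^2}\,.
\]
A common scaling of $Q$ and $R$ changes neither the optimal gain nor the gap.
Without loss of generality, we thus assume $Q\succeq I$ and $R\succeq I$. Our
bounds involve the three plant constants
\[
\kappa:=\|S\|\,,\qquad \gs:=\|\cT(\Ks)\|_\infty\,,\qquad
\gi:=\inf_{K\text{ stabilizing}}\|\cT(K)\|_\infty\,.
\]

\subsection{Data, least squares, and certainty equivalence}

Let the columns of $U_0$, $X_0$, $D_0$, and $X_1$ be $u(k)$, $x(k)$, $d(k)$, and
$x(k+1)$ for $k=0,\dots,T-1$. The disturbance is arbitrary and unknown. As in
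\cite{DTD}, we assume throughout that
$W_0:=\left[\begin{smallmatrix}U_0\\X_0\end{smallmatrix}\right]$ has full row
rank, and we set
\[
\SNR:=\frac{\sigma_{\min}(W_0)}{\sigma_{\max}(D_0)}\,,\qquad
\delta:=\frac1{\SNR}\,.
\]
The least-squares \emph{model} $[\hat B\ \ \hat A]=X_1W_0^\dagger$ has the error
\begin{equation}\label{eq:error}
\Delta:=[\hat B\ \ \hat A]-[B\ \ A]=D_0W_0^\dagger\,,\qquad\|\Delta\|\le\delta\,.
\end{equation}
The certainty-equivalence problem is
\begin{equation}\label{eq:ce}
\min_{P\succeq I,\,K}\ \tr\big(QP+K^\top RKP\big)\quad\text{subject to}\quad
(\hat A+\hat BK)P(\hat A+\hat BK)^\top-P+I\preceq0\,.
\end{equation}
It is feasible exactly when the model is stabilizable, and then it returns the
LQR gain $\Kb$ of the model. Our results therefore also cover the direct
formulations that are shown to be equivalent to \eqref{eq:ce} in
\cite[Section III]{DTD}. A hat marks a quantity computed for the model in place
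of the plant. In particular, $\hat\kappa:=\|\hat S\|$ and
$\hat\gamma:=\|\hat\cT(\Kb)\|_\infty$.

\section{Certainty equivalence as LQR with a perturbed cost}\label{sec:inverse}

\subsection{Parameterization by the performance signal}

It is convenient to use $z$ as the only variable. Let
\[
J:=[Q^{-1/2}\ \ 0]\,,\qquad F:=[AQ^{-1/2}\ \ BR^{-1/2}]\,,\qquad E:=\hat F-F\,.
\]
Then $x=Jz$ and $Ax+Bu=Fz$, while $\|J\|\le1$ and $\|E\|\le\delta$. Define the
matrix $V$ by $Vz=R_S^{1/2}(u-\Ks x)$. Completing the square in the Riccati
equation gives
\begin{equation}\label{eq:ric}
I+F^\top SF=J^\top SJ+V^\top V\,.
\end{equation}
A \emph{trajectory} of the plant is a sequence $z\in\ell_2$ with
$Jz(k+1)=Fz(k)$ for all $k\ge0$. Summing \eqref{eq:ric} along two trajectories
$z$ and $w$ yields
\begin{equation}\label{eq:sum}
\langle z,w\rangle=(Jz(0))^\top SJw(0)+\langle Vz,Vw\rangle\,.
\end{equation}

We record two elementary facts. First, let $|\lambda|=1$,
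$x=(\lambda I-A_{\Ks})^{-1}d$, and $z=C_{\Ks}x$. Then
$|x|_S^2-|z|^2=|\lambda x-d|_S^2$, and hence
\begin{equation}\label{eq:freq}
|z|^2\le2\,|x|_S\,|d|_S\,.
\end{equation}
As $|x|\le|z|$, this gives $\gs\le2\kappa$. Also
$\kappa\le\|S_K\|\le\|\cT(K)\|_\infty^2$ for every stabilizing $K$, as is seen by
applying an impulse. Thus
\begin{equation}\label{eq:order}
1\le\sqrt\kappa\le\gi\le\gs\le2\kappa\,.
\end{equation}
Second, $\hat A_K=A_K+EC_K$. By the small-gain theorem, a stabilizing gain with
$\delta\|\cT(K)\|_\infty<1$ also stabilizes the model, and
\begin{equation}\label{eq:sg}
\hat\cT(K)=(I-\cT(K)E)^{-1}\cT(K)\,,\qquad
\|\hat\cT(K)\|_\infty\le\frac{\|\cT(K)\|_\infty}{1-\delta\|\cT(K)\|_\infty}\,.
\end{equation}
The same holds with plant and model exchanged and $E$ replaced by $-E$.

\subsection{Optimality of the certainty-equivalence gain for the true plant}

Suppose that \eqref{eq:ce} is feasible, and define
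\[
H:=\hat F^\top\hat S\hat F-F^\top\hat SF\,,\qquad
q(z,w):=\sum_{k\ge0}z(k)^\top(I+H)w(k)\,.
\]
Identity \eqref{eq:ric} for the model reads
$(I+H)+F^\top\hat SF=J^\top\hat SJ+\hat V^\top\hat V$. For trajectories of the
\emph{plant}, we therefore have
\begin{equation}\label{eq:q}
q(z,w)=(Jz(0))^\top\hat SJw(0)+\langle\hat Vz,\hat Vw\rangle\,.
\end{equation}
Since $\hat Vz=0$ means $u=\Kb x$, a stabilizing $\Kb$ minimizes the cost $q$ on
the true plant. This is inverse optimality in the spirit of \cite{Kal}. The next
result combines it with the argument behind the inequalities of Wielandt and
Kantorovich \cite{HJ}.

\begin{theorem}(\textbf{\emph{Data-dependent stability and performance}})
\label{thm:post}
Let \eqref{eq:ce} be feasible, and suppose that either
\begin{itemize}
\item[(a)] $2\hat\kappa\delta\le\rho<1$, or
\item[(b)] $\hat\gamma\delta\le\theta<1$ and $\rho:=2\theta/(1+\theta^2)$.
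\end{itemize}
Then $\Kb$ stabilizes the plant, and $S_{\Kb}\preceq S/(1-\rho^2)$.
\end{theorem}

\emph{Proof.}
By \eqref{eq:order} for the model, $\hat\gamma\delta<1$ in both cases, so
stability follows from the small-gain theorem. We claim that all plant
trajectories satisfy
\begin{equation}\label{eq:mpm}
m_-\|z\|^2\le q(z,z)\le m_+\|z\|^2\,,\qquad
m_\pm=\begin{cases}1+\hat\kappa\delta^2\pm2\hat\kappa\delta&\text{in case (a),}\\
(1\pm\theta)^2&\text{in case (b).}\end{cases}
\end{equation}
In case (a), note that $\|Fz\|\le\|z\|$, because $Fz$ is the shifted state
sequence. Hence $q(z,z)-\|z\|^2$ lies between the two values
$e^2\pm2e\sqrt{\hat\kappa}\,\|z\|$, where
$e:=\|\hat S^{1/2}Ez\|\le\delta\sqrt{\hat\kappa}\,\|z\|$. Since $\delta<1$, both
values are monotone in $e$ on this range, and \eqref{eq:mpm} follows. In case
(b), $z$ solves the model equations with disturbance $-Ez$. Thus
$z':=z+\hat\cT(\Kb)Ez$ is a trajectory of the model with the same initial state
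and with $\hat Vz'=\hat Vz$. Comparing \eqref{eq:q} with \eqref{eq:sum} for the
model gives $q(z,z)=\|z'\|^2$, and $\|z'-z\|\le\theta\|z\|$ proves the claim.

Let $m_0:=(m_++m_-)/2$. In both cases $(m_+-m_-)/(m_++m_-)\le\rho$, so the
symmetric form $\langle\cdot,\cdot\rangle-q/m_0$ has norm at most $\rho$ on the
space of plant trajectories. Let $\bar z$ and $z_\star$ be the trajectories
generated by $\Kb$ and $\Ks$ from the same initial state, and let
$w:=\bar z-z_\star$. Then $\langle z_\star,w\rangle=0$ by \eqref{eq:sum} and
$q(\bar z,w)=0$ by \eqref{eq:q}. Therefore
\[
\|w\|^2=\langle\bar z,w\rangle-q(\bar z,w)/m_0\le\rho\,\|\bar z\|\,\|w\|\,,
\]
and so $\|z_\star\|^2=\|\bar z\|^2-\|w\|^2\ge(1-\rho^2)\|\bar z\|^2$.
\quad$\blacksquare$

\section{Robustness and performance analysis}\label{sec:analysis}

\subsection{Main robustness and performance results}

Theorem~\ref{thm:post} is expressed in constants of the model. Our two main
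results involve only the plant and the SNR.

\begin{theorem}(\textbf{\emph{Stability and performance in terms of the Riccati
solution}})\label{thm:main}
If $\SNR>4\kappa$, then \eqref{eq:ce} is feasible, $\Kb$ stabilizes the plant,
and
\begin{equation}\label{eq:main}
\gap(\Kb)\le\left(\frac{\kappa}{\SNR-4\kappa}\right)^2.
\end{equation}
In particular, $\gap(\Kb)\le\varepsilon$ whenever
$\SNR\ge\kappa(4+1/\sqrt\varepsilon)$.
\end{theorem}

For the second result, define the increasing function
\[
\ell(\gamma):=\frac1\pi\log\big(\gamma\log^2(e\gamma)\big)+6\,,\qquad\gamma\ge1\,.
\]

\begin{theorem}(\textbf{\emph{Stability and performance in terms of
$\mathcal H_\infty$-norms}})\label{thm:hinf}
Let $\nu$ be either of the numbers
\[
\nu_\infty:=\gi\big(1+\ell(2\gi)\big)\,,\qquad
\nu_\star:=\gs\big(6+\sqrt{3\ell(2\gs)}\,\big)\,.
\]
If $\SNR>\nu$, then \eqref{eq:ce} is feasible, $\Kb$ stabilizes the plant, and
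\[
\gap(\Kb)\le\left(\frac{2\nu\,\SNR}{\SNR^2-\nu^2}\right)^2.
\]
\end{theorem}

Section~\ref{sec:lower} shows in which sense both results are sharp.

\subsection{Proof of Theorem \ref{thm:main}}

For a stabilizing $K$, let $P_K=A_KP_KA_K^\top+I$ be the closed-loop Gramian,
and let $\Sigma_K:=C_KP_KC_K^\top$. Then $\tr\Sigma_K=\|\cT(K)\|_2^2$. We need
two auxiliary results. The first is a Lyapunov estimate of the kind used in
\cite{Ran}. The second is responsible for the optimal constant in
\eqref{eq:main}.

\begin{lemma}\label{lem:feas}
If $2\kappa\delta<1$, then \eqref{eq:ce} is feasible and $\hat S\preceq cS$,
where $c:=(1-2\kappa\delta+\delta/2)^{-1}$.
\end{lemma}

\emph{Proof.} Deferred to the Appendix. \quad$\Box$

\begin{lemma}\label{lem:cov}
For every stabilizing $K$, the matrix $\Xi:=\Sigma_K-\Sigma_{\Ks}$ satisfies
\[
\|\Xi\|_F^2+2\,\|S^{1/2}F\Xi\|_F^2\le2\,\|S_K\|^2\tr\Xi\,.
\]
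\end{lemma}

\emph{Proof.} Deferred to the Appendix. \quad$\Box$
\smallskip

Set $t:=2\kappa\delta<1/2$ and $\rho:=t/(1-t)<1$. By Lemma~\ref{lem:feas},
problem \eqref{eq:ce} is feasible and $2\hat\kappa\delta\le\rho$. By
Theorem~\ref{thm:post}(a), the gain $\Kb$ is stabilizing and
\begin{equation}\label{eq:matrix}
S_{\Kb}\preceq\frac{(1-t)^2}{1-2t}\,S\,.
\end{equation}

Let $\Xi:=\Sigma_{\Kb}-\Sigma_{\Ks}$, so that $G:=\tr\Xi$ is the absolute gap.
Let $\bar z_i$ and $z_i$ be the plant trajectories generated by $\Kb$ and $\Ks$
from the $i$th unit vector, and let $w_i:=\bar z_i-z_i$. As before,
$\langle z_i,w_i\rangle=0$ and $q(\bar z_i,w_i)=0$. The first relation gives
$G=\sum_i\|w_i\|^2$. The second and \eqref{eq:mpm} give
\[
\tr\big((I+H)\Xi\big)=\sum_i\big(q(\bar z_i,\bar z_i)-q(z_i,z_i)\big)
=-\sum_iq(w_i,w_i)\le-(1-\rho)G\,.
\]
Consequently,
\begin{equation}\label{eq:mono}
(2-\rho)\,G\le|\tr(H\Xi)|\,.
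\end{equation}

Next, $H=E^\top\hat SF+F^\top\hat SE+E^\top\hat SE$, so
\[
|\tr(H\Xi)|\le2\,\|S^{-1/2}\hat SE\|_F\,\|S^{1/2}F\Xi\|_F
+\|E^\top\hat SE\|_F\,\|\Xi\|_F\,.
\]
Let $\beta:=\|S^{1/2}E\|_F$. From $\hat S\preceq cS$ we get
$\hat SS^{-1}\hat S\preceq c\hat S\preceq c^2S$, and thus
$\|S^{-1/2}\hat SE\|_F\le c\beta$. Moreover,
\[
\|E^\top\hat SE\|_F^2\le\|E^\top\hat SE\|\tr(E^\top\hat SE)
\le c^2\kappa\delta^2\beta^2\,.
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:cov} now yield
\[
|\tr(H\Xi)|\le c\beta\sqrt{2+\kappa\delta^2}\;\|S_{\Kb}\|\sqrt{2G}
\le\frac{2\beta\,\|S_{\Kb}\|\sqrt G}{1-t}\,,
\]
where we used $c\sqrt{1+\kappa\delta^2/2}\le c(1+\delta/2)\le1/(1-t)$. Combining
this with \eqref{eq:matrix}, \eqref{eq:mono}, and $(2-\rho)(1-t)=2-3t$, we arrive
at
\begin{equation}\label{eq:abs}
\sqrt G\le\frac{2(1-t)^2}{2-3t}\cdot\frac{\kappa\beta}{1-2t}
\le\frac{\kappa\,\|S^{1/2}E\|_F}{1-4\kappa\delta}\,.
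\end{equation}
The last step holds because $2(1-t)^2\le2-3t$ for $0\le t\le1/2$. Finally,
$\|S^{1/2}E\|_F^2\le\delta^2\tr S=\delta^2\|\cT(\Ks)\|_2^2$, which gives
\eqref{eq:main}. \quad$\blacksquare$

\subsection{Proof of Theorem \ref{thm:hinf}}

By Theorem~\ref{thm:post}(b) with $\theta=\nu\delta$, it suffices to show that
\eqref{eq:ce} is feasible and that $\hat\gamma\le\nu$. We thus need to bound the
$\mathcal H_\infty$-norm of an LQR loop.

Write $u=\Ks x+R_S^{-1/2}Vz$. Every solution of \eqref{eq:plant} with $x(0)=0$
then satisfies
\begin{equation}\label{eq:dec}
z=\cT(\Ks)\,d+\cN\,Vz\,,\qquad
\cN:=\left(\cT(\Ks)B+\begin{bmatrix}0\\R^{1/2}\end{bmatrix}\right)R_S^{-1/2}\,.
\end{equation}
By \eqref{eq:sum}, the stable system $\cN$ is an isometry, that is,
$\cN^*\cN=I$ on the unit circle. We call a continuous matrix function on the
circle \emph{anticausal} if its Fourier series contains only powers $\lambda^j$
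with $j\ge0$.

\begin{lemma}\label{lem:log}
The function $\cN^*\cT(\Ks)$ is anticausal. If $K$ is stabilizing with
$\|\cT(K)\|_\infty\le\gamma$, then every anticausal $Z$ satisfies
\[
\gs\le2\gamma+3\|Z\|_\infty+\big(\ell(\gamma)-2\big)\,\|\cN^*\cT(K)-Z\|_\infty\,.
\]
In particular, $Z=0$ gives $\gs\le\gamma\,\ell(\gamma)$.
\end{lemma}

\emph{Proof.} Deferred to the Appendix. \quad$\Box$
\smallskip

Consider first $\nu=\nu_\infty$, and let $t:=\gi\delta<1/7$. Take a stabilizing
$K$ with $\|\cT(K)\|_\infty$ close to $\gi$. By \eqref{eq:sg}, it stabilizes the
model, so \eqref{eq:ce} is feasible. We apply Lemma~\ref{lem:log} to the model
and let $\|\cT(K)\|_\infty$ tend to $\gi$. This gives
\[
\hat\gamma\le\frac{\gi\,\ell(2\gi)}{1-t}\le\nu_\infty\,,
\]
where the last step uses $t\,(1+\ell(2\gi))<1$.

Consider now $\nu=\nu_\star$, and let $t:=\gs\delta<1/10$. Put
$\cT_\star:=\cT(\Ks)$ and $Y:=(I-\cT_\star E)^{-1}$. On the circle, the singular
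values of $Y$ lie between $1/(1+t)$ and $1/(1-t)$. By \eqref{eq:sg}, $\Ks$
stabilizes the model and $\hat\cT(\Ks)=Y\cT_\star$. A trajectory $z$ of the model
solves \eqref{eq:plant} with $d=Ez$. Hence \eqref{eq:dec} gives
$\hat\cN=\cT_\star E\hat\cN+\cN V\hat\cN$, that is,
\[
\hat\cN=Y\cN\,(V\hat\cN)\,.
\]
Since $\cN$ and $\hat\cN$ are isometries, $\|V\hat\cN\|_\infty\le1+t$. The
function $Z:=(V\hat\cN)^*\,\cN^*\cT_\star$ is a product of two anticausal
functions, and so it is anticausal. It satisfies $\|Z\|_\infty\le(1+t)\gs$ and
\[
\hat\cN^*\hat\cT(\Ks)-Z=(V\hat\cN)^*\cN^*(Y^*Y-I)\cT_\star\,.
\]
Lemma~\ref{lem:log}, applied to the model with $K=\Ks$ and $\gamma=\gs/(1-t)$,
yields
\[
\frac{\hat\gamma}{\gs}\le\frac2{1-t}+3(1+t)
+\ell(2\gs)(1+t)\left(\frac1{(1-t)^2}-1\right)\le6+3t\,\ell(2\gs)\,.
\]
Since $t\sqrt{3\ell(2\gs)}<1$, we obtain $\hat\gamma\le\nu_\star$.
\quad$\blacksquare$

\section{Worst-case examples}\label{sec:lower}

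In this section $Q=I$ and $R=I$, and each dataset is a single solution of
\eqref{eq:plant}.

\subsection{A lower bound for every data-driven method}

\begin{theorem}(\textbf{\emph{Sharpness of Theorem~\ref{thm:main}}})
\label{thm:minimax}
Let $\kappa\ge1$ and $\sigma>0$. There are two scalar plants with $S=\kappa$
that generate the same dataset, both with $\SNR=\sigma$, such that the following
holds. If $\sigma^2\le\kappa(\kappa-1)$, no gain stabilizes both plants.
Otherwise, each gain $K$ that stabilizes both satisfies, on one of them,
\[
\gap(K)\ge\frac{\kappa(\kappa-1)}{\sigma^2-\kappa(\kappa-1)}\,.
\]
\end{theorem}

\emph{Proof.}
Let $b:=1/\sigma$ and $a:=\sqrt{(\kappa-1)(1+\kappa b^2)/\kappa}$. For
$(A,B)=(a,\pm b)$, the Riccati equation $S=1+a^2S/(1+b^2S)$ is solved by
$S=\kappa$. Take the states $(1,a,a^2)$ and the inputs $(-a,1)$. Then
$W_0W_0^\top=(1+a^2)I$ and $D_0=\mp bU_0$, so $\SNR=\sigma$ for both plants. For
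any $K$, one of the closed loops has its pole at $a+b|K|\ge a$, and
\[
1-a^2=\frac{1-\kappa(\kappa-1)/\sigma^2}{\kappa}\,.
\]
If $a\ge1$, this loop is unstable. If it is stable, its cost is at least
$1/(1-a^2)$, while the optimal cost is $\kappa$. \quad$\blacksquare$

\begin{remark}[The constant in the threshold]\label{rem:two}
Let $(A,B)=(\sqrt{1-1/\kappa},\,0)$, so that $S=\kappa$. The states $(1,1,1)$ and
the inputs $(-1,1)$ give $\SNR=1/(1-A)\ge2\kappa-1$ and the unstabilizable model
$(\hat A,\hat B)=(1,0)$. Hence the constant in the condition $\SNR>4\kappa$
cannot be lowered below $2$. We do not know its best value. \hfill$\square$
\end{remark}

\subsection{The logarithmic factors are necessary}

\begin{theorem}(\textbf{\emph{Sharpness of the thresholds in
Theorem~\ref{thm:hinf}}})\label{thm:logs}
There are a constant $c_0>0$ and two sequences of open-loop stable plants and
datasets for which \eqref{eq:ce} is feasible, $\Kb$ destabilizes the plant, and,
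respectively,
\begin{itemize}
\item[(a)] $\gi\to\infty$ and $\SNR\ge(1/\pi-o(1))\,\gi\log\gi$;
\item[(b)] $\gs\to\infty$ and $\SNR\ge c_0\,\gs\sqrt{\log\gs}$.
\end{itemize}
\end{theorem}

The construction uses Fej\'er's classical observation that half of a bounded
trigonometric polynomial can be logarithmically large \cite{Zyg}. Because of an
input delay, the LQR of the model cancels only the second half of such an
impulse response.
\smallskip

\emph{Proof.}
Let $N\to\infty$. Define $f\in\mathbb R^{3N}$ by $f_{2N-j}:=(1-|j|/N)/j$ for
$0<|j|<N$, with all other entries zero. Let $f(\lambda):=\sum_if_i\lambda^{-i}$
and $f_>(\lambda):=\sum_{i>2N}f_i\lambda^{-i}$. Up to a unimodular factor,
$f(e^{\mathrm i\omega})$ is a Fej\'er mean of the sawtooth $\pi-\omega$ on
$(0,2\pi)$. Thus
\[
\|f\|_\infty\le\pi\,,\qquad f(1)=0\,,\qquad
h:=-f_>(1)=\tfrac12\sum_i|f_i|=\log N+O(1)\,.
\]

\emph{Step 1: the systems.}
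A \emph{line} with input $v$ is a state vector $\xi$ with $\xi_1(k+1)=v(k)$ and
$\xi_{i+1}(k+1)=\xi_i(k)$. We use the parameters
\[
\text{(a)}\quad\alpha=1/\log N,\quad L=\lceil N\log^4N\rceil,\quad
M=\sqrt N\log^4N;\qquad
\text{(b)}\quad\alpha=1/10,\quad L=N,\quad M=\sqrt N,
\]
together with $\Gamma:=\alpha M\sqrt L$ and a number $\tau>0$ fixed in Step~2.
Plant and model consist of a scalar state $s$, a line $r$ of length $3N$ with
input $Ms$, a line $w$ of length $2N$ with the scalar control $u$ as input, and a
line $y$ of length $L$. The state $s$ obeys
\[
s(k+1)=0\quad\text{in the model},\qquad
s(k+1)=\frac\tau{\sqrt L}\sum_{i=1}^Ly_i(k)\quad\text{in the plant}.
\]
In case (a), the input of $y$ is $w_{2N}+\alpha f^\top r$. In case (b), the input
of $y$ is $w_{2N}$, and there is a further line $p$ of length $L$ with input
$\alpha f^\top r$. In the model of case (b), but not in the plant, $p$ leaks into
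$y$:
\[
y_{i+1}(k+1)=y_i(k)+\tau p_i(k)\,,\qquad1\le i<L\,.
\]
In both cases $\hat B=B$, $\|\hat A-A\|=\tau$, and $\hat A$ is nilpotent. The cost
from the initial state $s=1$ shows that $\kappa\ge M^2$, so $\gi,\gs\to\infty$ by
\eqref{eq:order}.

\emph{Step 2: instability.}
In the model, $f^\top r(k+2N)=\varphi(k):=\sum_{i>2N}f_ir_{i-2N}(k)$ for all
$k\ge0$ and all initial states. The terms of the model cost that depend on $u(k)$
involve no other input. They are $(2N+1)u(k)^2$ plus
\[
\text{(a)}\quad L\big(u(k)+\alpha\varphi(k)\big)^2\,,\qquad
\text{(b)}\quad\sum_{i=1}^L\big(u(k)+(i-1)\tau\alpha\varphi(k)\big)^2\,.
\]
Hence $\Kb$ is the feedback $u=-\mu\alpha\varphi$, where
\[
\text{(a)}\quad\mu=\frac L{L+2N+1}\,,\qquad
\text{(b)}\quad\mu=\frac{\tau L(L-1)}{2(L+2N+1)}\,.
\]
On the plant, this feedback creates a loop from $s$ to $s$ with transfer function
\[
\Lambda(\lambda)=\frac{\tau\alpha M}{\sqrt L}
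\big(\chi f(\lambda)-\mu f_>(\lambda)\big)\sum_{i=1}^L\lambda^{-i-1}\,,
\]
where $\chi=1$ in case (a) and $\chi=0$ in case (b). Choose $\tau$ so that
$\Lambda(1)=\tau\Gamma\mu h=1+1/N$. As $\Lambda(\infty)=0$, some real $\lambda>1$
solves $\Lambda(\lambda)=1$, and it is an eigenvalue of $A+B\Kb$. This choice
means that
\begin{equation}\label{eq:tau}
\text{(a)}\quad1/\tau=(1+o(1))\,\Gamma\log N\,,\qquad
\text{(b)}\quad1/\tau=(1+o(1))\,N\sqrt{(\log N)/60}\,.
\end{equation}

\emph{Step 3: the size of $\gi$ in case (a).}
Here $\Gamma\sim N\log^5N$. We bound the blocks of $\hat\cT(0)$. The column of
$s$ has norm at most $1+M\sqrt{3N}+\pi\Gamma$. The resolvent of a line is bounded
by its length, which contributes $3N$ for $r$ and $2N+L$ for the concatenated
line $(w,y)$. The block from $r$ to $y$ is bounded by $2\alpha h\sqrt{3NL}$.
Hence $\|\hat\cT(0)\|_\infty\le(\pi+o(1))\Gamma$. Since $\tau\Gamma\to0$, the
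small-gain bound shows that the plant is stable and that
\begin{equation}\label{eq:sizea}
\gi\le\|\cT(0)\|_\infty\le(\pi+o(1))\,\Gamma\,.
\end{equation}

\emph{Step 4: the size of $\gs$ in case (b).}
Here $A$ is nilpotent. Let $e_s$ be the unit vector of the coordinate $s$. The
free response from $e_s$ is supported on $(s,r,p)$. It is orthogonal to each of
its delays by more than $2N$ steps, because $f$ is supported on fewer than $2N$
consecutive indices. In a trajectory with zero initial state, $s(k)=0$ for
$k\le2N$, so its $(s,r,p)$-part is a superposition of such delays. The free
response is therefore orthogonal to all these trajectories, which means that it
is optimal. It follows that
\[
|e_s|_S\le\|\cT(\Ks)e_s\|_\infty=\|\cT(0)e_s\|_\infty
\le1+M\sqrt{3N}+\pi\Gamma=O(N)\,.
\]
Now let $\xi\perp e_s$ be a unit vector, and consider its free response. Each
initial entry leaves its line within $3N$ steps. The initial content of $r$ feeds
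$p$ with a signal of norm at most $\pi\alpha$. The initial content of $(w,y)$
feeds $s$ with a signal of norm $O(\tau\sqrt N)$, which is then amplified by
$O(N)$. As $\tau N\to0$, the free response has norm $O(\sqrt N)$, and thus
$|\xi|_S=O(\sqrt N)$.

For $d\perp e_s$ and $|\lambda|=1$, the vector $x=(\lambda I-A_{\Ks})^{-1}d$
satisfies $|e_s^\top x|\le\tau|x|$. Hence $|x|_S=O(\sqrt N)|x|$, and
\eqref{eq:freq} gives $|z|=O(N)|d|$. Together with the bound on the column of
$s$, this shows that
\begin{equation}\label{eq:sizeb}
\gs=O(N)\,.
\end{equation}

\emph{Step 5: the data.}
To excite all states, add to plant and model one auxiliary input for each of $s$,
$r_1$, and, in case (b), $p_1$. Each enters with the gain $\eta\in(0,1]$. For
$\eta=0$ the optimal gains would ignore these inputs, and the Riccati solution
depends continuously on the system matrices \cite{KPC}. For each $N$, we can thus
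fix $\eta$ so small that $A+B\Kb$ remains unstable and that $\kappa$ and $\gs$
change by at most a factor of two. The bound \eqref{eq:sizea} is unaffected.

Run the \emph{model} without disturbance from $x(0)=0$. Apply a pulse of height
$1$ to $u$, then pulses of height $1/\eta$ to the auxiliary inputs of $r_1$ and,
in case (b), $p_1$. After each pulse, wait until the state is zero. Finally, apply
a pulse of height $1/\eta$ to the auxiliary input of $s$, and choose $T$ so that
this happens at time $T-2$. The record is a solution of the plant equations with
$D_0=(\hat A-A)X_0$.

Write $W_0=W'+W''$, where $W'$ holds the input pulses and the unit pulses that
they place in $s$ and send along the lines. Each row of $W'$ has exactly one
nonzero entry, and these entries lie in distinct columns. They equal $1$ in the
state rows and are at least $1$ in the input rows. In case (a), $W''$ is a
Toeplitz block with symbol $\alpha f$, so $\|W''\|\le\pi\alpha\to0$. In case (b),
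$W''$ also contains the leakage $y_i=(i-1)\tau p_i$, so
$\|W''\|\le\pi\alpha+L\tau(1+\pi\alpha)\le1/2$ for large $N$. Thus $W_0$ has full
row rank, least squares returns the model, and
\[
\SNR\ge\frac{1-\|W''\|}{1+\|W''\|}\cdot\frac1\tau\,.
\]
Both claims now follow from \eqref{eq:tau}--\eqref{eq:sizeb} and
$\log\Gamma\sim\log N$. \quad$\blacksquare$

\section{Discussion}\label{sec:discussion}

\subsection{Scaling of performance as $(\kappa/\SNR)^2$}

Fix $\kappa$ and let the SNR grow. By Theorems~\ref{thm:main}
and~\ref{thm:minimax}, the worst-case value of $\SNR^2\cdot\gap$ is
asymptotically at most $\kappa^2$ for certainty equivalence and at least
$\kappa^2-\kappa$ for any map from data to gains. In this regime, no regularizer
or robust formulation improves the worst case by more than the factor
$1-1/\kappa$.

The upper bounds use the data only through $\|E\|\le\delta$. They hold for any
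estimator, with $\delta=\|\Delta\|$. In particular, \eqref{eq:abs} gives
\[
\|\cT(\Kb)\|_2^2-\|\cT(\Ks)\|_2^2\le
\frac{\kappa^3\,\|\Delta\|_F^2}{(1-4\kappa\|\Delta\|)^2}
\qquad\text{whenever }\|\Delta\|<\frac1{4\kappa}\,.
\]
This replaces the factor $142\kappa^8$ and the radius of order $\kappa^{-5}$ in
\cite{SF}. The scalar examples of Section~\ref{sec:lower} have
$\|\Delta\|_F=1/\SNR$, so neither exponent can be improved further.

\subsection{The price of certainty equivalence in robustness}

Suppose that $\SNR>2\gi$. By \eqref{eq:sg}, some gain stabilizes the model with
$\|\hat\cT(K)\|_\infty<\SNR$, and every such gain stabilizes the plant. An
$\mathcal H_\infty$ design on the model thus succeeds under this condition.
Theorem~\ref{thm:logs} shows that no condition $\SNR>C\gi$ or $\SNR>C\gs$ with a
universal constant $C$ suffices for certainty equivalence. The loss of robustness
suggested in \cite{Dean,MTR} is therefore real, and by Theorem~\ref{thm:hinf} it
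is only logarithmic relative to this small-gain guarantee. These are worst-case
statements over all dimensions, and the dimension of our examples grows with $N$.

\subsection{Data-dependent performance test}

If a bound on $\|D_0\|$ is known, the hypotheses of Theorem~\ref{thm:post} can be
checked from the data. Tests for stability of this kind are available; see
\cite[Section V]{DTD} and, for nonlinear systems, \cite{Lin}.
Theorem~\ref{thm:post} also certifies the distance to the unknown optimum.
Throughout the small-gain range $\hat\gamma\delta\le\theta<1$, it gives
\[
\|\cT(\Kb)\|_2\le\frac{1+\theta^2}{1-\theta^2}\,\|\cT(\Ks)\|_2\,.
\]

\section{Conclusions}\label{sec:conclusions}

Certainty-equivalence LQR needs an SNR that is only linear in the norm of the
Riccati solution, and its gap obeys a quadratic bound whose leading constant no
method can lower. Compared with $\mathcal H_\infty$ design, it loses a
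logarithmic factor in the worst case, which we determined together with its
constant $1/\pi$. Two numerical constants remain open: the one in the threshold
$\SNR>C\kappa$, which lies in $[2,4]$, and the one in front of
$\gs\sqrt{\log\gs}$.

\appendix

\subsection{Proof of Lemma \ref{lem:feas}}

Let $z=C_{\Ks}x$. By \eqref{eq:ric},
$|Fz|_S^2=|x|_S^2-|z|^2\le(\kappa-1)|z|^2$. Also
$|Ez|_S\le\sqrt\kappa\,\delta|z|$. Hence
\[
|\hat A_{\Ks}x|_S^2=|Fz+Ez|_S^2
\le|x|_S^2-\big(1-2\delta\sqrt{\kappa(\kappa-1)}-\kappa\delta^2\big)|z|^2
\le|x|_S^2-|z|^2/c\,,
\]
where we used $2\sqrt{\kappa(\kappa-1)}\le2\kappa-1$ and
$\kappa\delta^2\le\delta/2$. Thus $\Ks$ stabilizes the model. Summing along its
closed-loop trajectories gives $\hat S\preceq\hat S_{\Ks}\preceq cS$.
\quad$\blacksquare$

\subsection{Proof of Lemma \ref{lem:cov}}

The Gramian equation reads $J\Sigma_KJ^\top=F\Sigma_KF^\top+I$ for each
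stabilizing gain. Subtracting gives $J\Xi J^\top=F\Xi F^\top$. Moreover,
$V\Sigma_{\Ks}=0$, so $V\Xi=V\Sigma_K$. Multiplying \eqref{eq:ric} by $\Xi$ and
taking the trace shows that
\begin{equation}\label{eq:trV}
\tr\Xi=\tr(V\Sigma_KV^\top)=\|VC_KP_K^{1/2}\|_F^2\,.
\end{equation}
Now apply the map $X\mapsto\tr(\Xi X\Xi X)$ to both sides of \eqref{eq:ric}. The
terms $\tr\big((SF\Xi F^\top)^2\big)$ and $\tr\big((SJ\Xi J^\top)^2\big)$ cancel,
and we are left with
\begin{equation}\label{eq:frob}
\|\Xi\|_F^2+2\|S^{1/2}F\Xi\|_F^2
=\tr\Big(V\Sigma_K\big(V^\top V+2J^\top SJ\big)\Sigma_KV^\top\Big)\,.
\end{equation}
By \eqref{eq:sum}, $C_K^\top(V^\top V+J^\top SJ)C_K\preceq S_K$. Inserting
$\Sigma_K=C_KP_KC_K^\top$ and using \eqref{eq:trV}, we see that the right-hand
side of \eqref{eq:frob} is at most $2\|P_K^{1/2}S_KP_K^{1/2}\|\tr\Xi$. Finally,
$A_K^\top S_KA_K\preceq S_K-I\preceq(1-1/\|S_K\|)S_K$, and therefore
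\[
\|P_K^{1/2}S_KP_K^{1/2}\|=\|S_K^{1/2}P_KS_K^{1/2}\|
\le\sum_{k\ge0}\|S_K^{1/2}A_K^k\|^2
\le\sum_{k\ge0}\|S_K\|\Big(1-\frac1{\|S_K\|}\Big)^k=\|S_K\|^2\,.
\quad\blacksquare
\]

\subsection{Proof of Lemma \ref{lem:log}}

Write $A_\star:=A_{\Ks}$, $g:=\gs$, and $U:=\cN^*\cT(\Ks)$. Expand both factors
of $U$ in powers of $\lambda$, and use the Lyapunov equation of $S$. For $j\ge1$,
the coefficient of $\lambda^{-j}$ is
$R_S^{-1/2}(R\Ks+B^\top SA_\star)A_\star^{j-1}=0$. Thus $U$ is anticausal, and
\[
U=\sum_{j\ge0}U_j\lambda^j\,,\qquad U_j=R_S^{-1/2}B^\top(A_\star^\top)^jS\,.
\]
By \eqref{eq:dec}, $\cT(K)=\cT(\Ks)+\cN V\cT(K)$. Hence
$\Phi:=\cN^*\cT(K)=U+V\cT(K)$, where the last term contains only negative powers
of $\lambda$. Further, $\cT(\Ks)=(I-\cN\cN^*)\cT(K)+\cN U$, so that
\begin{equation}\label{eq:gU}
g\le\gamma+\|U\|_\infty\,.
\end{equation}

We first bound the tail of $U$. The resolvent of $A_\star$ is bounded by $g$ for
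$|\lambda|\ge1$. By a Neumann series, it exists and is bounded by $2g$ for
$|\lambda|\ge1-1/(2g)$. Cauchy's formula gives $\|A_\star^j\|\le2g\,e^{-j/(2g)}$.
Since $\|R_S^{-1/2}B^\top\|\le1$ and $\kappa\le g^2$, we obtain
\[
\sum_{j>N}\|U_j\|\le4g^4e^{-N/(2g)}\le1\qquad\text{for}\quad
N:=\lceil2g\log(4g^4)\rceil\le8g\log(eg)\,.
\]

Next, let $\mathscr M$ be the one-sided de la Vall\'ee Poussin operator. It
multiplies the $j$th Fourier coefficient by $c_j:=\min\{1,2-j/N\}$ for
$0\le j\le2N$ and by zero otherwise. Its kernel
$\psi(\lambda)=\sum_jc_j\lambda^j$ satisfies $|\psi|\le2N$ and
$(1-\lambda)\psi(\lambda)=1-\frac1N\sum_{j=N+1}^{2N}\lambda^j$. The norm of
$\mathscr M$ with respect to $\|\cdot\|_\infty$ is thus at most
\[
\frac1\pi\int_0^\pi|\psi(e^{\mathrm i\omega})|\,d\omega
\le\frac2\pi+\frac1\pi\int_{1/N}^\pi
\left(\frac1{2\sin(\omega/2)}+\frac1{2N\sin^2(\omega/2)}\right)d\omega
\le\frac{\log(4N)+4}\pi\le\mu\,,
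\]
where $\mu:=\frac1\pi\log\big(g\log(eg)\big)+2.4$. On anticausal functions,
$\mathscr M$ equals $2\mathscr F_{2N}-\mathscr F_N$, where $\mathscr F_N$ is the
Fej\'er mean with weights $\max\{1-|j|/N,0\}$. Fej\'er means are contractions, so
$\|\mathscr MZ\|_\infty\le3\|Z\|_\infty$. The tail bound gives
$\|U-\mathscr M\Phi\|_\infty\le1\le\gamma$. With \eqref{eq:gU}, we conclude that
\begin{equation}\label{eq:boot}
g\le2\gamma+3\|Z\|_\infty+\mu\,\|\Phi-Z\|_\infty\,.
\end{equation}

It remains to show that $\mu\le\ell(\gamma)-2$. By \eqref{eq:order},
$g\le2\gamma^2$. Using $\log(eg)\le g$, we get
$\mu\le\frac2\pi\log(2\gamma^2)+2.4\le1.3\log\gamma+2.9$. Then \eqref{eq:boot}
with $Z=0$ gives $g\le5\gamma\log(e\gamma)$. Since also
$\log(eg)\le\log(2e\gamma^2)\le2\log(e\gamma)$, we arrive at
\[
\mu\le\frac1\pi\log\big(10\gamma\log^2(e\gamma)\big)+2.4\le\ell(\gamma)-2\,.
\quad\blacksquare
\]

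\end{document}
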